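\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Fq}{{\bf F}_q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\Res}{Res}
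\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Kac polynomials of signed quivers]{Signed quivers, Kac polynomials,\\
and root multiplicities.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the indecomposable symmetric representations of a signed quiver over
finite fields of odd characteristic, and settle the analogues of the two
conjectures of Kac for all signed quivers, wild ones included, to which Shmelkin
attached a root system. The count is a polynomial in $q$. Its coefficients are
non-negative if there is no orthogonal vertex, in particular for symplectic
representations, and can be negative otherwise. Its constant term is given by
the root multiplicities of a Kac-Moody algebra and a Kac-Moody superalgebra.
\end{abstract}
\maketitle

\section{Introduction.}

Let $S$ be a quiver without loops, with finite sets $S_0$ of vertices and $S_1$
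of arrows; an arrow $\varphi$ goes from $t\varphi$ to $h\varphi$. For
$\alpha\in\Z_+^{S_0}$ let $A_\alpha(q)$ be the number of isomorphism classes of
absolutely indecomposable representations of dimension $\alpha$ over $\Fq$. Kac
\cite{kac83} proved that $A_\alpha$ is a polynomial and made two conjectures:
\begin{equation}\label{kacconj}
A_\alpha(0)=\mult\alpha,\qquad A_\alpha\in\Z_+[q],
\end{equation}
where $\mult\alpha$ is the multiplicity of $\alpha$ as a root of the Kac-Moody
algebra of $S$. Crawley-Boevey and Van den Bergh \cite{cbv} proved both for
indivisible $\alpha$. In general the first is a theorem of Hausel \cite{ha}, and
the second is a theorem of Hausel, Letellier and Rodriguez-Villegas \cite{hlrv}.

Derksen and Weyman \cite{dw} introduced orthogonal and symplectic
representations of a quiver with an involution $*$. The {\it signed quivers} of
Shmelkin \cite{sh} allow both kinds of forms at once: each $*$-fixed vertex
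carries a sign, $+$ for an orthogonal group and $-$ for a symplectic one, and
each $*$-fixed arrow carries a sign as well. To a signed quiver with no signed
arrows and no arrows between signed vertices, Shmelkin attached a symmetrizable
root system. In finite and tame type he showed that its positive roots are the
dimensions of the indecomposable symmetric representations. This raises the
question of what becomes of (\ref{kacconj}).

We answer it for all these signed quivers, and for some others. Let
$K_\gamma(q)$ count the absolutely indecomposable symmetric representations of
dimension $\gamma$ (Definition \ref{defK}). By \ref{poly} it is a polynomial.
Theorem \ref{constant} states that
\begin{equation}\label{main1}
K_\gamma(0)=\sum_{\alpha+\alpha^*=\gamma}\mult\alpha-\sdim\fs_\gamma ,
\end{equation}
where $\fs$ is an explicit Kac-Moody superalgebra whose odd generators come from
the $+$ vertices. If all signs are $+$ and $\gamma$ is odd at some signed
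vertex, then (\ref{main1}) is, up to an explicit sign, the multiplicity of
$\gamma$ in Shmelkin's root system (\ref{orth}). Theorem \ref{positive} states
that
\begin{equation}\label{main2}
K_\gamma\in\Z_+[q]\quad\text{if all signs are }-,
\end{equation}
and identifies the coefficients with dimensions of vector spaces. Arrows of sign
$-$ are allowed in (\ref{main2}). With $+$ vertices positivity fails already in
tame type (\ref{counter}). We do not decide positivity in the presence of $+$
arrows or of arrows between $-$ vertices.

Symmetric representations over finite fields have been studied by Young
\cite{y1,y2}, and cohomological integrality is known for general reductive
groups \cite{bdikp}. As far as we know, neither (\ref{main1}) nor (\ref{main2})
has appeared before. The new difficulty is that an orthogonal direct sum is
detected by an automorphism of order two, and in general not by a torus, so that
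parabolic induction does not separate its summands.

To prove (\ref{main1}) we attach legs to the quiver, as in \cite{hlrv}. This
expresses a generating function for $K_\gamma(0)$ through the Weyl-Kac
denominator of an ordinary quiver and two identities of Littlewood, and yields a
quadratic equation for its support (\ref{casimir}). To prove (\ref{main2}) we
realize the generating function as the character of a polynomial algebra of
rational functions, and show that the generators coming from ordinary
representations remain independent in it (\ref{inj}). Spaces of such functions,
and the filtration used in \ref{poles}, go back to Feigin and Stoyanovsky
\cite{fs}; see also \cite{aks}. For ordinary quivers our algebra is a
non-equivariant form of the loop-nilpotent cohomological Hall algebra, for which
Jindal and Negu\c t \cite{jn} found the corresponding divisibility conditions,
generators and commutativity. The deduction of positivity from freeness follows
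Efimov \cite{ef}, and the use of local fields follows Dotsenko and Mozgovoy
\cite{dm}.

\section{Counting symmetric representations.}

We work directly with the symmetric quiver denoted by $\widetilde Q$ in
\cite{sh}. Thus a {\it signed quiver} is a quiver $S$ without loops, with an
involution $*$ of $S_0$ and $S_1$ such that $t(\varphi^*)=(h\varphi)^*$ and
every arrow between $i$ and $i^*$ is fixed. The fixed vertices and arrows are
called {\it signed} and carry signs $\sigma=\pm1$. On the others we put
$\sigma=1$. Set $s_\varphi=\sigma(\varphi)\sigma(h\varphi)$. The dual of a
representation $M$ is given by $M^*(i)=M(i^*)^*$ and
$M^*(\varphi)=s_\varphi M(\varphi^*)^*$. A {\it symmetric representation} is a
representation $M$ with a non-degenerate bilinear form on $\bigoplus M(i)$ which
pairs $M(i)$ with $M(i^*)$ only and satisfies
$$\langle u,v\rangle=\sigma(i)\langle v,u\rangle\quad(u\in M(i)),\qquad
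\langle M(\varphi)u,v\rangle=s_\varphi\langle u,M(\varphi^*)v\rangle .$$

Choose representatives $I=I_0\sqcup I_+\sqcup I_-$ of the $*$-orbits in $S_0$,
where $I_\pm$ are the signed vertices of sign $\pm$. The $*$-orbits of unsigned
arrows form the edge set $\cE$ of a graph without loops on $I$. Let $m_{ij}$ be
the number of edges between $i$ and $j$. The dimension of a symmetric
representation is a vector $\gamma\in\Z_+^I$, even on $I_-$. For
$\alpha\in\Z_+^{S_0}$ we write $[\alpha]$ for $\alpha+\alpha^*$ regarded as an
element of $\Z_+^I$. An ordinary quiver $S$ is treated as the signed quiver
$S\sqcup S^{\rm op}$.

Throughout, $q$ is an odd prime power. Let $\cI$ be the set of isomorphism
classes of indecomposable representations of $S$ over $\overline{\bf F}_q$, and
$\cI^+$ the subset of those admitting a symmetric structure. The Frobenius $\Fr$
and the duality $*$ act on $\cI$ and commute. Over $\overline{\bf F}_q$
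isomorphic symmetric representations are isometric, and the indecomposable
symmetric representations are the members of $\cI^+$ and the sums $M\oplus M^*$
with $M\in\cI\setminus\cI^+$; see \cite[\S\S3, 4]{sh} and \cite{qss}.

\begin{definition}\label{defK}
Let $K_\gamma(q)$ be the number of $\Fr$-fixed classes of indecomposable
symmetric representations of dimension $\gamma$ over $\overline{\bf F}_q$, and
$A^+_\gamma(q)$ the number of those lying in $\cI^+$. Let $A'_\alpha(q)$ be the
number of elements of $\cI$ of dimension $\alpha$ fixed by $\Fr\circ\,*$.
\end{definition}

In variables $x=(x_i)_{i\in I}$ put $K(x)=\sum K_\gamma x^\gamma$,
$A^+(x)=\sum A^+_\gamma x^\gamma$, $A(x)=\sum A_\alpha x^{[\alpha]}$ and
$A'(x)=\sum A'_\alpha x^{[\alpha]}$. The $\Fr$-fixed points of $\cI/*$ are
counted by $\frac12(A+A')$. Hence, with $x^2=(x_i^2)$,
\begin{equation}\label{K}
K(x)=A^+(x)-A^+(x^2)+\tfrac12\bigl(A(x)+A'(x)\bigr).
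\end{equation}

We write $\Exp f(q,x)=\exp\sum_{n\ge1}f(q^n,x^n)/n$. For a symmetric
representation $M$ over $\Fq$ let $\omega(M)$ be the number of its nilpotent
skew-adjoint endomorphisms divided by the number of its isometries. Set
$$U=\sum_\gamma U_\gamma x^\gamma=\sum_M\omega(M)\,x^{\dim M},$$
where $M$ runs over the isometry classes over $\Fq$.

\begin{proposition}\label{hua}
We have
$$U=\Exp\Bigl(A^+(x)-A^+(x^2)+\frac{A(x)}{2(q-1)}+\frac{A'(x)}{2(q+1)}\Bigr).$$
The formula remains true if on both sides we allow only the indecomposable
summands from a subset of $\cI$ stable under $\Fr$ and $*$.
\end{proposition}

For an ordinary quiver the right side is
$\Exp(\sum A_\alpha x^\alpha/(q-1))$, and this is Hua's formula \cite{hua}.

\begin{proof}
By the Krull-Schmidt theorem for forms \cite{qss}, $M$ is, uniquely up to
isometry, an orthogonal sum of pieces indexed by the orbits of
$\langle\Fr,*\rangle$ in $\cI$, and each piece is classified by its reduction
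modulo the radical of the endomorphism algebra. The Cayley transform matches the
skew-adjoint elements of the radical with the isometries congruent to $1$. So
$\omega(M)$ is the product of the same ratios for the reductions.

Take an orbit whose image in $\cI/*$ has $d$ elements. Let $\alpha$ be the
dimension of one of its members, $u=q^d$ and $z=x^{d[\alpha]}$. The isometry
groups of the reductions are $GL_m(u)$ if $*$ interchanges two $\Fr$-orbits, and
$U_m(u)$ if $*$ acts freely on a single $\Fr$-orbit. If $*$ acts trivially, the
reductions are the symmetric or the alternating forms over ${\bf F}_u$,
according as the orbit lies in $\cI^+$ or not. The Lie algebra of a classical
group over ${\bf F}_u$ has $u^{\dim-{\rm rank}}$ nilpotent elements. In the
first case the orbit therefore contributes the factor
$$g(u,z)=\sum_m\frac{u^{m(m-1)/2}z^m}{(u-1)\cdots(u^m-1)}
=\exp\sum_n\frac{z^n}{n(u^n-1)} .$$
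The orders of the other groups give $g(-u,-z)$ in the unitary case and
$g(u^2,uz)$ in the alternating case. In the symmetric case, adding the two forms
of each positive rank, we get $(1+z^{1/2})g(u^2,uz)$. The coefficients of
$z^n/n$ in $\log g(-u,-z)$ and $\log g(u^2,uz)$ are
$$\frac1{u^n-(-1)^n}\qquad\text{and}\qquad\frac1{2(u^n-1)}+\frac1{2(u^n+1)} .$$
In each case this agrees with the contribution to the right side of the points
of the orbit fixed by $\Fr^{dn}$ and by $\Fr^{dn}\circ\,*$. The factors
$1+z^{1/2}=(1-z)/(1-z^{1/2})$ multiply to $\Exp(A^+(x)-A^+(x^2))$.
\end{proof}

For partitions $\pi,\nu$ let $m_k(\pi)$ be the multiplicity of $k$ in $\pi$, let
$o(\pi)$ be the number of odd parts, and let
$d(\pi,\nu)=\sum_{a,b}\min(\pi_a,\nu_b)$. Write $(u)_m=(1-u)\cdots(1-u^m)$. The
centralizer of a nilpotent operator of type $\pi$ has order
$a_\pi=q^{d(\pi,\pi)}\prod_k(q^{-1})_{m_k(\pi)}$. Let $\Phi^+(\pi)$, resp.\
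$\Phi^-(\pi)$, be the number of non-degenerate symmetric, resp.\ alternating,
forms for which this operator is skew-adjoint. It vanishes unless $\pi$ is an
orthogonal, resp.\ symplectic, partition. In that case the description of
centralizers in \cite[IV.2]{ss} gives
\begin{equation}\label{Phi}
\Phi^\pm(\pi)/a_\pi=q^{-(d(\pi,\pi)\mp o(\pi))/2}\big/
\textstyle\prod_k(q^{-2})_{\lfloor m_k(\pi)/2\rfloor}.
\end{equation}
Put $\Phi_i=\Phi^\pm$ for $i\in I_\pm$ and $\Phi_i=1$ for $i\in I_0$. Choosing
the nilpotent operator first, and then the forms and the maps, we obtain
\begin{equation}\label{sum}
U=\sum_{\pi=(\pi_i)_{i\in I}}q^{v(\pi)}
\prod_{i\in I}\frac{\Phi_i(\pi_i)}{a_{\pi_i}}\,x_i^{|\pi_i|}.
\end{equation}
Here $v(\pi)$ is the sum of $d(\pi_i,\pi_j)$ over the edges $\{i,j\}\in\cE$ and
of $\frac12(d(\pi_i,\pi_i)\pm o(\pi_i))$ over the signed arrows between $i$ and
$i^*$, of sign $\pm$.

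\begin{theorem}\label{poly}
$A'_\alpha$, $A^+_\gamma$ and $K_\gamma$ are polynomials in $q$, the same in all
odd characteristics.
\end{theorem}

\begin{proof}
For $\alpha=\alpha^*$, compose the Frobenius maps of the representation space
and of $\prod_{i\in S_0}GL(\alpha_i)$ with the duality. Let $U'_\alpha$ be the
number of fixed pairs consisting of a representation and a nilpotent
endomorphism, divided by the order of the fixed group. All stabilizers are
connected, so Lang's theorem applies. Choosing the endomorphism first gives
\begin{equation}\label{herm1}
U'_\alpha=\sum_{\pi=\pi^*}
\frac{q^{\sum_{\varphi\in S_1}d(\pi_{t\varphi},\pi_{h\varphi})
-\sum_{i\in S_0}d(\pi_i,\pi_i)}}
{\prod_k\bigl(\prod_{i\in I_0}(q^{-2})_{m_k(\pi_i)}
\prod_{i=i^*}(-q^{-1})_{m_k(\pi_i)}\bigr)},
\end{equation}
where $\pi_i$ is a partition of $\alpha_i$. Now choose the representation first.
An orbit of $\Fr\circ\,*$ of length $d$ in $\cI$ contributes the groups
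$U_m(q^d)$ if $d$ is odd, and $GL_m(q^d)$ if $d$ is even. As in \ref{hua} we
find, in variables $y=(y_i)_{i\in S_0}$,
\begin{equation}\label{herm2}
\log\sum_\alpha U'_\alpha y^\alpha=
\sum_{n\text{ odd},\,\alpha}\frac{A'_\alpha(q^n)y^{n\alpha}}{n(q^n+1)}+
\sum_{n\text{ even},\,\alpha}
\frac{A_\alpha(q^n)y^{n(\alpha+\alpha^*)/2}}{n(q^n-1)} .
\end{equation}
By induction on the dimension, $A'_\alpha$ is a rational function of $q$. By
\ref{hua} and (\ref{sum}), so is $A^+_\gamma$. A rational function with integer
values at infinitely many integers is a polynomial. It remains to use (\ref{K}).
\end{proof}

In particular every $U_\gamma$ is a rational function regular at $q=0$.

\section{Flags and Schur functions.}

Let $X=(X_1,X_2,\dots)$ be an alphabet; inside $\Exp$ the letter $X$ stands for
$\sum X_a$. Let $H_\pi(X)$ be the sum of $X_1^{n_1}X_2^{n_2}\cdots$ over the
descending flags stable under a nilpotent operator of type $\pi$, where
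$n_1,n_2,\dots$ are the dimensions of the successive quotients. It is a
symmetric function with coefficients in $\Z[q]$, see \cite[Chapter II]{mac}.
Expand it in Schur functions: $H_\pi=\sum_\lambda\kappa_\lambda(\pi)s_\lambda$.
Put
$$P^-(X)=\Exp\Bigl(\sum_{a<b}\frac{X_aX_b}{q-1}+\sum_a\frac{qX_a^2}{q^2-1}\Bigr),
\qquad P^+(X)=P^-(X)\prod_a(1+X_a).$$

\begin{lemma}\label{cauchy}
The following identities hold:
\begin{align}
\sum_\pi H_\pi(X)H_\pi(Y)/a_\pi&=\Exp\bigl(XY/(q-1)\bigr),\label{c1}\\
\sum_{\pi,\nu}q^{d(\pi,\nu)}H_\nu(X)H_\pi(Y)/(a_\nu a_\pi)
&=\Exp\bigl((X+Y+XY)/(q-1)\bigr),\label{c2}\\
\sum_\pi\Phi^\pm(\pi)H_\pi(X)/a_\pi&=P^\pm(X).\label{c3}
\end{align}
\end{lemma}

\begin{proof}
These are cases of \ref{hua} for quivers of type $A$. The indecomposable spaces
with two flags are lines, with monomials $X_aY_b$. The indecomposable linear
maps between flagged spaces have monomials $X_a$, $Y_b$, $X_aY_b$. For
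(\ref{c3}) take an equioriented chain with a signed middle vertex, and allow the
interval representations containing this vertex. They are indexed by pairs
$(a,b)$, the monomial $x^{[\alpha]}$ becomes $X_aX_b$, duality interchanges $a$
and $b$, and $(a,a)$ lies in $\cI^+$ exactly when the sign is $+$.
\end{proof}

Denote by $\cont(\lambda)=\sum_{(a,b)\in\lambda}(b-a)$ the sum of the contents
of the boxes of $\lambda$.

\begin{proposition}\label{legs}
Let $\gamma\in\Z_+^I$, and let $\lambda_j$ be a partition of $\gamma_j$ for each
$j$ in a subset $J\subseteq I$. The sum over all partitions $\pi_i$ of
$\gamma_i$, $i\in I$,
$$c(q)=\sum_\pi\ \prod_{\{i,j\}\in\cE}q^{d(\pi_i,\pi_j)}
\prod_{j\in J}\kappa_{\lambda_j}(\pi_j)\prod_{i\in I}a_{\pi_i}^{-1}$$
is regular at $q=0$, and $c(0)=0$ unless
\begin{equation}\label{quadr}
\sum_{i\in I}\gamma_i(\gamma_i-1)-\sum_{\{i,j\}\in\cE}\gamma_i\gamma_j
+\sum_{j\in J}\Bigl(\cont(\lambda_j)-\binom{\gamma_j}2\Bigr)=0 .
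\end{equation}
\end{proposition}

\begin{proof}
Orient the graph $(I,\cE)$, take $\ell>\max\gamma_i$, and attach to each
$j\in J$ a chain of $\ell-1$ new vertices oriented towards $j$. A representation
of this ordinary quiver has injective maps along the chains if and only if it
has no summand supported on the new vertices. Let $\alpha$ be a dimension vector
with restriction $\gamma$ and coordinates
$\alpha_{j,0}=\gamma_j,\alpha_{j,1},\dots,\alpha_{j,\ell}=0$ along the chains.
Record it by the monomial
$x^\alpha=x^\gamma\prod X_{j,a}^{\alpha_{j,a-1}-\alpha_{j,a}}$. By \ref{hua},
$c(q)$ is the coefficient of $x^\gamma\prod_j s_{\lambda_j}(X_j)$ in
$\Omega=\Exp(\sum A_\alpha x^\alpha/(q-1))$, where the $\alpha$ supported on the
new vertices are omitted. So $c$ is regular at $0$. Hausel's theorem and the
Weyl-Kac denominator formula give
$$\Omega|_{q=0}\prod_{j\in J}\prod_{a<b}(1-X_{j,b}/X_{j,a})
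=\prod_{\alpha>0}(1-x^\alpha)^{\mult\alpha}=\sum_w\det(w)\,x^{\rho-w\rho}.$$
On the left, $c(0)$ is the coefficient of the monomial
$x^\alpha=x^\gamma\prod_jX_j^{\lambda_j}$. If it is non-zero, then
$\alpha=\rho-w\rho$, so the Tits form of $\alpha$ equals its height. The
vertices of $I$ and the edges of $\cE$ contribute the first two sums of
(\ref{quadr}) to the Tits form minus the height. A chain with
$\lambda_j=\lambda$ and $\gamma_j=n$ contributes
$$\tfrac12\Bigl(\sum_a\lambda_a^2-n^2\Bigr)-\sum_a(a-1)\lambda_a
=\cont(\lambda)-\binom n2 .\qedhere$$
\end{proof}

For the rest of this section assume that there are no signed arrows. Let
$\varepsilon_i$ be the standard basis of $\Z^I$. Define a symmetric bilinear
form and a linear form $\rho$ on $\Z^I$ by
$(\varepsilon_i,\varepsilon_j)=-m_{ij}$ for $i\ne j$ and by the table below,
which also defines signs $\chi_i$.
$$\begin{array}{c|ccc}
 & i\in I_0 & i\in I_+ & i\in I_-\\ \hline
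(\varepsilon_i,\varepsilon_i) & 2 & 1 & 1\\
\rho(\varepsilon_i) & 1 & 1/2 & 0\\
\chi_i & -1 & 1 & 1
\end{array}$$
Let $r_i$ be the reflection in $\varepsilon_i$, and put
$$r_i\cdot\gamma=\gamma+
\frac{2\rho(\varepsilon_i)-2(\gamma,\varepsilon_i)}{(\varepsilon_i,\varepsilon_i)}
\,\varepsilon_i .$$
The coefficients of a power series are taken to be zero outside $\Z_+^I$.

\begin{proposition}\label{casimir}
The numbers $u_\gamma=U_\gamma(0)$ have the following properties.

{\bf 1.} $u_\gamma=0$ unless $(\gamma,\gamma)=2\rho(\gamma)$.

{\bf 2.} $u_{r_i\cdot\gamma}=\chi_iu_\gamma$ for all $i\in I$.
\end{proposition}

\begin{proof}
{\bf 1.} At $q=0$ the right side of (\ref{c1}) is
$\prod(1-X_aY_b)=\sum(-1)^{|\lambda|}s_\lambda(X)s_{\lambda'}(Y)$. Hence for
partitions of $n$ the matrix $\sum_\pi\kappa_\lambda(\pi)\kappa_\mu(\pi)/a_\pi$
is regular at $0$, with the invertible value $(-1)^n\delta_{\lambda',\mu}$. It
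follows from (\ref{c3}) that $\Phi^\pm=\sum_\lambda f^\pm_\lambda\kappa_\lambda$,
where $f^\pm_\lambda$ is regular at $0$ and $(-1)^nf^\pm_\lambda(0)$ is the
coefficient of $s_{\lambda'}$ in $P^\pm|_{q=0}$.

We use Littlewood's identities \cite[I.5, Example 9]{mac}. The product
$P^+|_{q=0}=\prod_a(1+X_a)\prod_{a<b}(1-X_aX_b)$ involves only self-conjugate
partitions. The product $P^-|_{q=0}=\prod_{a<b}(1-X_aX_b)$ involves only
partitions with Frobenius coordinates $(b_1-1,\dots,b_k-1\,|\,b_1,\dots,b_k)$.
Thus $f^+_\lambda(0)\neq0$ implies $\cont(\lambda)=0$, and $f^-_\lambda(0)\ne0$
implies $\cont(\lambda)=n/2$. Substitute the expansions of $\Phi^\pm$ into
(\ref{sum}) and apply \ref{legs} with $J=I_+\cup I_-$. Equation (\ref{quadr})
becomes
$$\sum_{i\in I_0}\gamma_i(\gamma_i-1)+\sum_{i\in I_+}\frac{\gamma_i(\gamma_i-1)}2
+\sum_{i\in I_-}\frac{\gamma_i^2}2-\sum_{\{i,j\}\in\cE}\gamma_i\gamma_j=0,$$
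and the left side is $\frac12(\gamma,\gamma)-\rho(\gamma)$.

{\bf 2.} Let $P_i=P^\pm$ for $i\in I_\pm$, and $P_i(X)=\Exp(X/(q-1))$ for
$i\in I_0$. For a single variable $z$ put
$$Z_\nu(z)=P_i(z)^{-1}\sum_\pi q^{d(\pi,\nu)}\Phi_i(\pi)z^{|\pi|}/a_\pi .$$
By part 1 the $H_\pi$ are linearly independent. Comparing (\ref{c1}) and
(\ref{c2}) we get
$\sum_\nu q^{d(\pi,\nu)}H_\nu(X)/a_\nu=\Exp(X/(q-1))\,H_\pi(1,X)$. Therefore
$$\sum_\nu Z_\nu(z)H_\nu(X)/a_\nu=\Exp\bigl(X/(q-1)\bigr)P_i(z,zX)/P_i(z).$$
This equals $\Exp((1+z)X/(q-1))$ for $i\in I_0$, and
$\Exp((1+z^2)X/(q-1))P^\pm(zX)$ for $i\in I_\pm$. So $Z_\nu$ is a polynomial
invariant under $z^n\mapsto z^{|\nu|-n}$ in the first case, and under
$z^n\mapsto z^{2|\nu|-n}$ in the second. In (\ref{sum}), sum first over $\pi_i$,
taking for $\nu$ the union of the $\pi_j$, each repeated $m_{ij}$ times. We see
that $U/P_i(x_i)$ is invariant under $x^\gamma\mapsto x^{r_i\gamma}$. At $q=0$
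the factor $P_i(x_i)$ is $1-x_i$, $1+x_i$ or $1$ for $i$ in $I_0$, $I_+$ or
$I_-$, and the assertion follows.
\end{proof}

\section{The constant term.}

In this section we assume that there are no signed arrows and that no arrow
joins two $-$ vertices. Then the reflections $r_c$, $c\in I_-$, commute. Let
$W_-$ be the finite group they generate, and set
$$\Pi=W_-\{\varepsilon_i\mid i\notin I_-\}=
\Bigl\{\varepsilon_i+2\sum_{c\in C}m_{ic}\varepsilon_c\Bigm|
i\notin I_-,\ C\subseteq I_-\Bigr\}.$$
The product of two elements of $\Pi$ has the form
$(\varepsilon_i,\varepsilon_j)-2\sum_{c\in C}m_{ic}m_{jc}$, and it is a
non-positive integer if they are distinct. Hence
$(2(\beta,\beta')/(\beta,\beta))_{\beta,\beta'\in\Pi}$ is a symmetrizable
generalized Cartan matrix. Its rows with $(\beta,\beta)=1$ have even entries.

\begin{definition}
Let $\fs$ be the Kac-Moody superalgebra \cite{kac78} with this matrix, the simple
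root $\beta$ being odd if and only if $(\beta,\beta)=1$. Let $\fs_\gamma$ be the
sum of the root spaces of the positive roots with image $\gamma$ in $\Z^I$. Its
parity is that of $|\gamma|_+=\sum_{i\in I_+}\gamma_i$, and we write
$\sdim\fs_\gamma=(-1)^{|\gamma|_+}\dim\fs_\gamma$.
\end{definition}

\begin{theorem}\label{constant}
For every $\gamma\ne0$ we have
$K_\gamma(0)=\sum_{[\alpha]=\gamma}\mult\alpha-\sdim\fs_\gamma$.
\end{theorem}

\begin{proof}
Let $\rho_\fs$ be a Weyl vector of $\fs$, so that
$(\rho_\fs,\beta)=(\beta,\beta)/2$ for the simple roots. The denominator formula
of \cite{kac78} reads
$$\prod_{\beta>0\text{ even}}(1-x^\beta)^{\mult\beta}
\prod_{\beta>0\text{ odd}}(1+x^\beta)^{-\mult\beta}
=\sum_w\det(w)\,x^{\rho_\fs-w\rho_\fs}.$$
Change the signs of the variables of the odd simple roots and pass to $\Z^I$.
Since the reflections preserve parity, we obtain
\begin{equation}\label{denom}
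R=\prod_\gamma(1-x^\gamma)^{\sdim\fs_\gamma}=\sum_w\chi(w)\,x^{\rho_\fs-w\rho_\fs},
\end{equation}
where the character $\chi$ is $-1$ on the even simple reflections and $1$ on the
odd ones. The map from the root lattice of $\fs$ to $\Z^I$ preserves the
bilinear form, and $\rho(\beta)=(\beta,\beta)/2$ for all $\beta\in\Pi$. So the
coefficients of $R$ have property \ref{casimir}.1, and property \ref{casimir}.2
for $i\notin I_-$. They have it for $i\in I_-$ too, since then $r_i$ permutes
$\Pi$ and preserves the Cartan matrix and the parities.

Suppose that $U|_{q=0}-R\ne0$, and take $\gamma$ of the least height in its
support. By property 2 we have $(\gamma,\varepsilon_i)\le\rho(\varepsilon_i)$ for
all $i$, so $(\gamma,\gamma)\le\rho(\gamma)$. By property 1 we get
$\rho(\gamma)=(\gamma,\gamma)=0$. Thus $\gamma$ is supported on $I_-$, where the
form is positive definite, and $\gamma=0$. But both series have constant term
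$1$. Hence $U|_{q=0}=R$.

On the other hand, \ref{hua} and (\ref{K}) give
$U|_{q=0}=\Exp\bigl((K(x)-A(x))|_{q=0}\bigr)$. It remains to compare this with
(\ref{denom}) and to use $A_\alpha(0)=\mult\alpha$.
\end{proof}

\begin{corollary}\label{orth}
Assume that $I_-=\emptyset$, and let $n_\gamma$ be the multiplicity of $\gamma$
in the Kac-Moody algebra with the matrix
$(2(\varepsilon_i,\varepsilon_j)/(\varepsilon_i,\varepsilon_i))$. If $\gamma_i$
is odd for some $i\in I_+$, then $K_\gamma(0)=(-1)^{|\gamma|_+-1}n_\gamma$.
\end{corollary}

For the quivers of \cite[\S6]{sh} this is the matrix considered there.

\begin{proof}
No $\alpha$ has $[\alpha]=\gamma$. The Kac-Moody algebra has the same Weyl group
as $\fs$, so $R=\prod_\beta(1-(-1)^{|\beta|_+}x^\beta)^{n_\beta}$. Since
$1+z=(1-z^2)/(1-z)$ and $\gamma\notin2\Z^I$, we get
$\sdim\fs_\gamma=(-1)^{|\gamma|_+}n_\gamma$.
\end{proof}

\section{An algebra of rational functions.}\label{algebra}

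In this section and the next one we assume that all signs are $-$ and that no
arrow joins two signed vertices. Signed arrows are allowed.

Let $G=G_\gamma$ be the complex group
$\prod_{i\in I_0}GL(\gamma_i)\times\prod_{i\in I_-}Sp(\gamma_i)$, and
$V=V_\gamma$ the $G$-module of symmetric representations. It has a summand
$N_i\otimes N_j$ for each edge and a summand $\wedge^2N_i$ for each signed
arrow, where $N_i$ stands for the standard module or its dual. The standard
coordinates $t_{i,a}$ on a Cartan subalgebra of the $i$-th factor are called the
variables of {\it colour} $i$. Let $e_\gamma$ be the product of the weights of
$V$.

Let $\cR_\gamma$ be the $\Q$-span of the homogeneous rational functions of these
variables that are invariant under the Weyl group. Then
$\cR=\bigoplus\cR_\gamma$ is a commutative algebra with the product
$$(F\cdot F')(T)=\sum_{T=T_1\sqcup T_2}F(T_1)F'(T_2),$$
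where we sum over the ways to distribute the variables of each colour between
$F$ and $F'$. The {\it index} of a homogeneous function $F$ of $n$ variables is
$-n-\deg F$. For a space graded by dimension and index, $\ch$ denotes its
Hilbert series in $x$ and $q$. Rational functions of $q$ are now expanded in
$q^{-1}$.

Let $\cN$ be the nilpotent cone of $G$, and
$\cX=\{(v,y)\in V\times\cN\mid yv=0\}$. We write $H(\cdot)$ for equivariant
Borel-Moore homology with rational coefficients. The cone $\cN$ is a rational
homology manifold \cite{bm}. So $H(V\times\cN)$ is identified with the
equivariant cohomology of $V\times\cN$, that is, with the ring $H^*(BG)$ of
invariant polynomials in the $t_{i,a}$.

\begin{definition}
Let $J_\gamma\subseteq H^*(BG)$ be the image of $H(\cX)$. Set
$\cF_\gamma=e_\gamma^{-1}J_\gamma$ and $\cF=\bigoplus\cF_\gamma\subseteq\cR$.
\end{definition}

A cycle of dimension $k$ in the quotient stack $\cX/G$ gives a function of index
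$k$.

\begin{lemma}\label{char}
The space $H(\cX)$ is spanned by classes of equivariant algebraic cycles and maps
isomorphically onto $J_\gamma$. We have $\ch\cF=U$.
\end{lemma}

\begin{proof}
Filter $\cN$ by closed unions of orbits. Over an orbit $Gy=G/Z$ both $\cX$ and
$V\times\cN$ are vector bundles, with fibres $V^y=\ker y$ and $V$. The homology
of each is free of rank one over $H^*(BZ)$. This ring is a domain, lies in even
degrees, and is generated by Chern classes. So the long exact sequences break
into short ones, and $H(\cX)$ is spanned by algebraic classes. On the
subquotients, the map $H(\cX)\to H(V\times\cN)$ is multiplication by the Euler
class of $V/V^y$. This class is non-zero, because $Z$ contains the connected
centre of $G$, which has no zero weight on $V$. Hence the map is injective.

An orbit of Jordan type $\pi$ contributes
$q^{\dim V^y-\dim Z}\sum_k q^{-k}\dim H^{2k}(BZ)$ to the character. We have
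$\dim V^y=v(\pi)$. The reductive part of $Z$ is the product of the groups
$GL(m_k(\pi_i))$ for $i\in I_0$, and of the groups $Sp(m_k(\pi_i))$, $k$ odd,
and $O(m_k(\pi_i))$, $k$ even, for $i\in I_-$. By (\ref{Phi}), the contribution
is the term of $\pi$ in (\ref{sum}).
\end{proof}

Suppose for the moment that $I_-=\emptyset$. Given partitions $\pi_i$ of
$\gamma_i$, group the variables of colour $i$ into {\it clusters} whose sizes
are the parts of $\pi_i$, and set all the variables of a cluster $a$ equal to
$\tau_a$. Denote this substitution by $F\mapsto F|_\pi$. It is the restriction
to a maximal torus of $Z$, and $e_\gamma|_\pi\neq0$. Let $E_\pi$ be the product
of the weights of this torus on $V^y$. Up to constants, each edge contributes
$(\tau_a\pm\tau_b)^{\min(k,l)}$ to $E_\pi$ for each pair of clusters of sizes
$k,l$ at its two ends. Each signed arrow contributes
$(\tau_a+\tau_b)^{\min(k,l)}$ for each pair of distinct clusters of its colour,
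and $\tau_a^{\lfloor k/2\rfloor}$ for each single cluster. Let $\Delta_\pi$ be
the product of $(\tau_a-\tau_b)^{2\min(k,l)}$ over the pairs of distinct clusters
of the same colour. If all clusters have size one, we write $\Delta$. Let
$\Lambda_\pi$ be the ring of polynomials in $\tau$ invariant under the
permutations of clusters of the same colour and size.

Number the partitions of each integer in increasing lexicographic order, and let
$r(\pi)$ be the sum of the numbers of the $\pi_i$. We filter spaces of functions
by letting the $r$-th term consist of those $F$ with $F|_\pi=0$ whenever
$r(\pi)>r$.

\begin{lemma}\label{poles}
Assume that $I_-=\emptyset$.

{\bf 1.} $\cF_\gamma$ consists of the functions $F=f/e_\gamma$, with $f$ an
invariant polynomial, such that $E_\pi F|_\pi$ is a polynomial for every $\pi$.
The $r$-th subquotient of $\cF_\gamma$ is identified by the substitutions with
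$\bigoplus_{r(\pi)=r}\Lambda_\pi\Delta_\pi/E_\pi$.

{\bf 2.} $\cF$ is a subalgebra of $\cR$.

{\bf 3.} If there are no signed arrows, then $\cF$ is generated by the functions
$g\Delta/e_\beta$, where $\beta\in\Z_+^I$ and $g$ is an invariant polynomial.
\end{lemma}

\begin{proof}
{\bf 1.} Let $\cF^\circ_\gamma$ be the space described. An element
$f\in J_\gamma$, viewed as a cohomology class, vanishes outside $\cX$. So
$f|_\pi$ vanishes on $V\setminus V^y$ and is divisible by the Euler class
$e_\gamma|_\pi/E_\pi$ of $V/V^y$. Thus $\cF_\gamma\subseteq\cF^\circ_\gamma$.

Let $F=f/e_\gamma$ lie in the $r$-th term of $\cF^\circ_\gamma$, and let
$r(\pi)=r$. Take two clusters $a,b$ of the same colour, of sizes $k\ge l$. Make
the substitution in all clusters except $b$, whose variables we call
$z_1,\dots,z_l$. The result vanishes at $z_j=\tau_a$, because this gives a
lexicographically greater partition. By symmetry, its derivative in $z_j$ at
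$z_j=\tau_a$ is $1/(k+1)$ times the derivative of that zero polynomial in
$\tau_a$. So it is divisible by $\prod_j(z_j-\tau_a)^2$. Hence $\Delta_\pi$
divides $f|_\pi$. As $\Delta_\pi$ is coprime to $e_\gamma|_\pi$, we get
$F|_\pi\in\Lambda_\pi\Delta_\pi/E_\pi$. The character of this last space is
$q^{v(\pi)}/\prod_i a_{\pi_i}$. Therefore $\ch\cF^\circ\le U=\ch\cF$
coefficientwise, and all the inclusions are equalities.

{\bf 2.} In a term of $(F\cdot F')|_\pi$ each cluster is divided between $F$ and
$F'$. The two resulting denominators have product dividing $E_\pi$, because
\begin{equation}\label{super}
\min(k_1,l_1)+\min(k_2,l_2)\le\min(k_1+k_2,l_1+l_2)
\end{equation}
and $\lfloor k_1/2\rfloor+\lfloor k_2/2\rfloor\le\lfloor(k_1+k_2)/2\rfloor$.

{\bf 3.} These functions lie in $\cF$ by part 1. Given $\pi$, let
$\beta_k\in\Z_+^I$ consist of the lengths of the $k$-th columns of the $\pi_i$,
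and let $F$ be the product of the functions $g_k\Delta/e_{\beta_k}$. A term of
$F|_\nu$ vanishes unless each cluster gives at most one variable to each factor.
This forces $\nu_i\le\pi_i$ in the dominance order for all $i$. For $\nu=\pi$ it
forces a cluster of size $k$ to meet exactly the first $k$ factors. So
$F|_\pi$ is a non-zero constant times $(\Delta_\pi/E_\pi)\prod_kg_k$, where $g_k$
is evaluated on the clusters of size at least $k$. Such products $\prod g_k$ span
$\Lambda_\pi$, and we conclude by part 1.
\end{proof}

Now let $I_-$ be arbitrary. Define a signed quiver $S'$ by splitting each
$c\in I_-$ into two vertices $c,c^*$ joined by an arrow $c\to c^*$ of sign $-$.
The arrows entering the old vertex now enter $c$, and those leaving it now leave
$c^*$. Objects attached to $S'$ are marked with a prime; Lemma \ref{poles}
applies to $\cF'$. If $\gamma$ is even on $I_-$, arrange the variables of each
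colour $c\in I_-$ in pairs $t_{c,a},\bar t_{c,a}$, and for $F\in\cF'_\gamma$ put
$$\Res F=\Bigl(F\prod_{c,a}(t_{c,a}+\bar t_{c,a})\Bigr)\Big|_{\bar t=-t}
\in\cR_\gamma .$$
For the other $\gamma$ put $\Res F=0$.

\begin{lemma}\label{res}
$\Res:\cF'\to\cR$ is a homomorphism of algebras with image $\cF$. In particular,
$\cF$ is a subalgebra of $\cR$.
\end{lemma}

\begin{proof}
A term of a product in which $t_{c,a}$ and $\bar t_{c,a}$ go to different
factors has no pole along $t_{c,a}+\bar t_{c,a}=0$. So $\Res$ is a homomorphism.
It preserves the index.

We have $V'=V\oplus\bigoplus_c\wedge^2N_c$. The open subset of $\cX'$ where the
new alternating forms are non-degenerate is $G'\times_G\cX$. Restriction to it
gives an $H^*(BG')$-linear map $h:J'_\gamma\to J_\gamma$, which preserves the
index of the corresponding functions. It is surjective by \ref{char}, since
algebraic cycles extend by closure. We show that $h(f)/e_\gamma$ is a non-zero
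constant multiple of $\Res(f/e'_\gamma)$, the constant depending only on
$\gamma$.

First let $S$ be a single vertex and $\gamma=2m$, so that $e_\gamma=1$ and
$J_\gamma=H^*(BSp(2m))$. Since $\Delta\in J'_\gamma$, linearity gives
$$\Delta(t,-t)\,h(f)=h(\Delta f)=f(t,-t)\,h(\Delta).$$
Thus $\Res(f/e'_\gamma)=\phi\,h(f)$ for a fixed homogeneous rational function
$\phi$, which has degree $0$ as both maps preserve the index. The function
$1/(t_1+t_2)$ lies in $\cF'_2$, and the residue of its $m$-th power in $\cF'$ is
a non-zero constant. Hence $1/\phi$ is a polynomial, so $\phi$ is constant.

In general let $\cY$ be the product of the nilpotent cones at the vertices of
$I_0$ and of the varieties $\cX'$ of the one-vertex case at the vertices of
$I_-$. Then $\cX'\subseteq V\times\cY\subseteq V'\times\cN'$ are closed
embeddings. Direct image commutes with restriction to open subsets. So $h$ is
induced by the restriction map $H(V\times\cY)\to H(V\times\cN)$. By the
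K\"unneth formula this is the tensor product of the one-vertex maps and of
identity maps. The product of the weights of $G'$ on $V$ becomes $e_\gamma$ at
$\bar t=-t$, and the claim follows.
\end{proof}

For $F\in\cR$ set one variable of colour $i$ equal to $z$ and expand at
$z=\infty$. Denote the result by $D_i(z)F=\sum_nz^nD_{i,n}F$; it is zero if there
is no such variable. The operators $D_{i,n}$ are derivations of $\cR$. Let $\fd$
be the Lie algebra they generate, and let $\ev:\cR\to\cR_0=\Q$ be the
projection.

\begin{proposition}\label{free}
The algebra $\cF$ is $\fd$-stable and is a polynomial algebra. The graded dual of
its space of generators $C=\cF_+/\cF_+^2$ consists of the functionals
$\ev\circ D$, $D\in\fd$.
\end{proposition}

\begin{proof}
Let $F\in\cF'$, and apply \ref{poles}.1 with $z$ as a cluster of size one and a
type $\pi$ on the other variables. The denominator is $E_\pi$ times a polynomial
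in $z$ with constant leading coefficient. Hence $D_{i,n}F\in\cF'$. For
$i\in I_0$ the operator $D_{i,n}$ commutes with $\Res$, so it preserves $\cF$.
For $c\in I_-$ take two clusters $z,\bar z$ of size one and colour $c$. By the
same argument the coefficients of the expansion of
$((z+\bar z)F)|_{\bar z=-z}$ lie in $\cF'$. Their residues are the
$D_{c,n}\Res F$. Thus $\cF$ is $\fd$-stable.

The $D\in\fd$ with $\ev\circ D=0$ on $\cF$ form a graded Lie subalgebra
$\fd_0$. Choose a homogeneous basis $D_k$ of a complement, and homogeneous
$F_k\in\cF_+$ with $\ev(D_kF_l)=\delta_{kl}$. A non-zero function has a non-zero
expansion, so the functionals $\ev\circ u$, with $u$ in the enveloping algebra of
$\fd$, span the graded dual of $\cF$. By the Poincar\'e-Birkhoff-Witt theorem it
is enough to take for $u$ the ordered monomials $D^m$ in the $D_k$. There are
finitely many of them in each bidegree, since the index is bounded above on each
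$\cF_\gamma$. By the Leibniz rule, $\ev(D^mF^{m'})$ is zero if $|m'|>|m|$, and
equals $m!\,\delta_{mm'}$ if $|m'|=|m|$. So the monomials $F^m$ are linearly
independent, and by counting they form a basis of $\cF$. The $\ev\circ D_k$ form
the basis dual to the basis $F_k$ of $C$.
\end{proof}

\section{Positivity.}

We keep the assumptions of Section \ref{algebra}. The same construction applies
to $S$ regarded as an ordinary quiver; we mark the resulting objects with a
tilde. Thus $\widetilde\cF$ has the set of colours $S_0$, and
$\tilde e_\alpha=\prod_{\varphi,a,b}(t_{h\varphi,a}-t_{t\varphi,b})$. By
\ref{hua}, \ref{char} and \ref{free},
\begin{equation}\label{gen}
\ch C=A^+(x)-A^+(x^2)+\frac{A(x)}{2(q-1)}+\frac{A'(x)}{2(q+1)},\qquad
\ch\widetilde C_\alpha=\frac{A_\alpha}{q-1}.
\end{equation}
The substitution $t_{i,a}\mapsto-t_{i^*,a}$ is an involutive automorphism
$\theta$ of $\widetilde\cF$. We grade the $\theta$-invariants by $[\alpha]$.

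\begin{lemma}\label{trace}
We have
$$\ch\widetilde C^{\,\theta}=\frac{A(x)}{2(q-1)}+\frac{A'(x)}{2(q+1)},$$
and the coefficients of $\frac12(A(x)+A'(x))$ lie in $\Z_+[q]$.
\end{lemma}

\begin{proof}
Let $\alpha=\alpha^*$. The involution $\theta$ preserves the filtration of
$\widetilde\cF_\alpha$ and sends the summand $\pi$ of \ref{poles}.1 to the
summand $\pi^*$. If $\pi=\pi^*$, it fixes $\Delta_\pi/E_\pi$, since it takes the
weights of an arrow $\varphi$ to those of $\varphi^*$. The ring $\Lambda_\pi$ is
freely generated by the power sums of degrees $j\le m_k(\pi_i)$ in the clusters
of colour $i$ and size $k$. On them $\theta$ interchanges $i$ and $i^*$ and
multiplies by $(-1)^j$. So the graded trace of $\theta$ on
$\widetilde\cF_\alpha$ is the sum $U'_\alpha$ in (\ref{herm1}).

By \ref{free} there is a $\theta$-equivariant isomorphism
$\widetilde\cF\cong\Sym\widetilde C$. The trace of an operator $g$ on a symmetric
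algebra is $\exp\sum_n{\rm tr}(g^n)/n$. Apply this to $\theta$ composed with the
grading operator, and compare with (\ref{herm2}). The terms with $n$ even agree
by (\ref{gen}). By induction on $\alpha$, the graded trace of $\theta$ on
$\widetilde C_\alpha$ is therefore $A'_\alpha/(q+1)$. This gives the first
assertion.

The operator $\partial=\sum\partial/\partial t_{i,a}$ and the multiplication
$\xi$ by $\sum t_{i,a}$ preserve $\widetilde\cF$, by \ref{poles}.1 and the
translation invariance of the denominators. They are derivations, so they act on
$\widetilde C_\alpha$. There $[\partial,\xi]=\sum\alpha_i\ne0$ and $\partial$ is
locally nilpotent. Hence $\widetilde C=\Q[\xi]\otimes\ker\partial$. Both
operators anticommute with $\theta$, and $\xi$ lowers the index by one. So in
dimension $\alpha$ the space $\ker\partial$ has character $q^{-1}A_\alpha$, and
$\theta$ has trace $q^{-1}A'_\alpha$ on it. Thus
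$\frac12(A+A')=q\ch(\ker\partial)^\theta$.
\end{proof}

Define $p:\widetilde\cR_\alpha\to\cR_{[\alpha]}$ as follows. For each variable
$t$ of colour $i\in I$ choose one of two options: use $t$ as an argument of
colour $i$, or use $-t$ as an argument of colour $i^*$. There are two options
also when $i=i^*$. Let $p(F)$ be the sum of the values of $F$ over all choices
that give $\alpha_j$ arguments of each colour $j\in S_0$. Directly from the
definitions, $p$ is a homomorphism of algebras preserving the index,
$p\theta=p$, and
\begin{equation}\label{inter}
D_i(z)\,p=p\,\bigl(\widetilde D_i(z)+\widetilde D_{i^*}(-z)\bigr),\qquad
\theta\widetilde D_i(z)\theta=\widetilde D_{i^*}(-z).
\end{equation}

\begin{proposition}\label{inj}
We have $p(\widetilde\cF)\subseteq\cF$, and the induced map
$\widetilde C^{\,\theta}\to C$ is injective.
\end{proposition}

\begin{proof}
Suppose first that $I_-=\emptyset$. In a term of $p(F)|_\pi$, a cluster of size
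$k$ and colour $i$ breaks into a cluster of size $k_1$ and colour $i$ at $\tau$,
and a cluster of size $k_2$ and colour $i^*$ at $-\tau$. By (\ref{super}) and
the inequality $\min(k_1,k_2)\le\lfloor k/2\rfloor$, the denominator of this term
divides $E_\pi$. So $p(F)\in\cF$ by \ref{poles}.1.

In general, by \ref{poles}.3 it suffices to take $F=g\Delta/\tilde e_\alpha$.
Define a dimension vector $\alpha'$ for $S'$ by repeating $\alpha_c$ at $c$ and
$c^*$, and let $F'=g\Delta/\tilde e'_{\alpha'}$, with $g$ not involving the
colours $c^*$. We have just seen that $p'(F')\in\cF'$. A term of $p'(F')$
contributes to the residue only if the two variables of each pair go to different
colours $c,c^*$. At $\bar t=-t$ these two colours then receive the same
arguments $\pm t_{c,a}$. The remaining weights of the arrow $c\to c^*$ cancel the
factor of $\Delta$ of colour $c^*$. Hence $p(F)=\pm\Res p'(F')$, which lies in
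$\cF$ by \ref{res}.

For injectivity it suffices to show that $l+l\theta\in C^*\circ p$ for every
$l\in\widetilde C^*$. For large $N$ we have
$$(z-w)^N[\widetilde D_i(z),\widetilde D_j(w)]=0\quad\text{on }\widetilde\cF .$$
Indeed, no factor of the denominator of $(z-w)^NF$ involves both $z$ and $w$, so
its two iterated expansions agree. Consequently an iterated bracket of
$\widetilde D_{j_1}(z_1),\dots,\widetilde D_{j_n}(z_n)$ is killed by a power of
every $z_a-z_b$. This follows by induction: after bracketing with
$\widetilde D_{j_0}(z_0)$ the result is killed by those powers and by
$\prod_a(z_0-z_a)^N$, hence by a power of each $z_0-z_a$.

Let $L$ be an iterated bracket of $D_{i_1}(z_1),\dots,D_{i_n}(z_n)$. For
$\eta\in\{\pm1\}^n$ let $L_\eta$ be the same bracket, with $D_{i_a}(z_a)$
replaced by $\widetilde D_{i_a}(z_a)$ if $\eta_a=1$ and by
$\widetilde D_{i_a^*}(-z_a)$ if $\eta_a=-1$. By (\ref{inter}),
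$$\ev Lp=\sum_\eta\ev L_\eta,\qquad \ev L_{-\eta}=\ev L_\eta\theta .$$
The series $L_\eta$ is killed by a power of the ideal
$\mathfrak a_\eta=(\eta_az_a-\eta_bz_b)_{a,b}$ of
$\Q[z_1^{\pm1},\dots,z_n^{\pm1}]$. We have
$\mathfrak a_\eta=\mathfrak a_{-\eta}$. If $\eta'\ne\pm\eta$, then
$\mathfrak a_\eta+\mathfrak a_{\eta'}$ contains some $z_a$, which is a unit. Fix
$\eta$. By the Chinese remainder theorem there is a Laurent polynomial $g$
congruent to $1$ modulo a high power of $\mathfrak a_\eta$, and to $0$ modulo
high powers of the other ideals. Then
$$g\,\ev Lp=\ev L_\eta+\ev L_\eta\theta .$$
The coefficients of $g\ev L$ lie in $C^*$. By \ref{free}, the coefficients of the
series $\ev L_\eta$, for all $L$ and $\eta$, span $\widetilde C^*$. This
completes the proof.
\end{proof}

\begin{theorem}\label{positive}
Assume that all signs are $-$ and that no arrow joins two signed vertices. Then
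$$A^+(x)-A^+(x^2)=\ch\bigl(C/p(\widetilde C)\bigr).$$
For every $\gamma$ the polynomials $K_\gamma$, $A^+_\gamma$ and
$A^+_{2\gamma}-A^+_\gamma$ have non-negative integer coefficients.
\end{theorem}

\begin{proof}
Since $p\theta=p$, we have $p(\widetilde C)=p(\widetilde C^{\,\theta})$. The
formula now follows from (\ref{gen}), \ref{trace} and \ref{inj}. Thus
$A^+_\gamma-A^+_{\gamma/2}\in\Z_+[q]$, where the second term is zero if
$\gamma\notin2\Z^I$. By induction $A^+_\gamma\in\Z_+[q]$. Finally
$K_\gamma\in\Z_+[q]$ by (\ref{K}) and \ref{trace}.
\end{proof}

\section{Examples.}

We describe the signed quivers by their graphs $(I,\cE)$.

\begin{example}\label{counter}
Take the tame signed quiver
$\overset{+}{\circ}-{\circ}-\overset{+}{\circ}$ and $\gamma=(1,1,1)$, with both
edges oriented away from the middle vertex. A symmetric representation is a pair
of scalars $(a,b)$, and it is an orthogonal sum if $ab=0$. The other classes are
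parametrized by $(a/b)^2\ne0$. So $K_\gamma=q-1$, and Theorem \ref{positive} does
not extend to $+$ vertices. The constant term $-1$ agrees with \ref{orth}, since
$|\gamma|_+=2$ and $n_\gamma=1$.
\end{example}

\begin{example}
Join a $-$ vertex $c$ to $k$ unsigned vertices, and let $\gamma=(2;1,\dots,1)$.
We are counting configurations of $k$ lines in a symplectic plane. There are
$2^k$ roots $\alpha$ with $[\alpha]=\gamma$, all real. The simple roots of $\fs$
are $\varepsilon_j$ and $\varepsilon_j+2\varepsilon_c$, $1\le j\le k$, and
$\dim\fs_\gamma=k$. Hence $K_\gamma(0)=2^k-k$. For $k=2$ the two classes are a
pair of equal lines and a pair of distinct lines. In the root system of
\cite{sh} the vector $\gamma$ is the sum of the simple roots and has multiplicity
$1$, so the constant term is not a multiplicity in that root system.
\end{example}

\end{document}
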